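\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\mbb}{m_{\beta\beta}}

\begin{document}
\begin{frontmatter}

\title{CPT Violation and the Allowed Range of Neutrinoless Double Beta Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tests of CPT in neutrino oscillations assign independent masses and
mixing angles to neutrinos and antineutrinos. Such scenarios are known
to admit Majorana mass terms, but the range of the effective mass
$\mbb$ in neutrinoless double beta decay has been estimated only for a
spectrum dominated by one heavy state. We find the exact range for
three flavors, with arbitrary masses and mixing angles and any number
of light sterile states. Without sterile oscillations, only the masses
that neutrinos and antineutrinos have in common contribute, and $\mbb$
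vanishes if there are none. With sterile admixtures, we obtain the
largest possible $\mbb$ in closed form and show that every smaller
value occurs. We also solve the six-state model of Barenboim, Beacom,
Borissov and Kayser, and give a bound that needs oscillation
information only up to a finite baseline. Double beta decay can thus
test the equality of the absolute neutrino and antineutrino masses,
which oscillations alone cannot.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Neutrino oscillations are now measured with percent-level
precision~\cite{juno}, but we still do not know the absolute mass scale
or whether lepton number is conserved. The best probe of lepton number
is neutrinoless double beta decay ($\beta\beta_{0\nu}$). The present
limit on its effective mass is $\mbb<28$--$122$ meV~\cite{klz}, and the
range of $\mbb$ allowed by oscillation data is accurately known when
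CPT is conserved~\cite{vissani,penedo}.

The same data are used to test CPT. Following
Refs.~\cite{murayama,bbls,bilenky}, one fits neutrinos with masses $m_i$
and a unitary mixing matrix $V$, and antineutrinos with independent
$\bar m_j$ and $\bar V$~\cite{btt,solar,recent}. For example,
Ref.~\cite{solar} finds at $3\sigma$ that the solar splittings differ by
less than $3.7\times10^{-5}$ eV$^2$ and the atmospheric ones by less
than $2.5\times10^{-4}$ eV$^2$. These fits are insensitive to a common
shift of the $\bar m_j^2$ relative to the $m_i^2$.

The connection between the two subjects was made by Barenboim, Beacom,
Borissov and Kayser (BBBK)~\cite{bbbk}. They showed with one flavor
that a CPT-violating mass difference can coexist with a Majorana mass
term, although the mass eigenstates are then not self-conjugate. They
also wrote down the general $\beta\beta_{0\nu}$ amplitude. Keeping its
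largest term for a spectrum motivated by the LSND experiment, they
estimated $0<\mbb<0.1\,m_{LSND}$, and left open the range in realistic
three-flavor models. Later reviews quote the one-flavor
result~\cite{reviews}, and other work has treated gravitational or
Lorentz-violating backgrounds~\cite{sinha,km,diaz}. To our knowledge
the three-flavor question has not been answered.

Here we answer it. The essential point is that a Majorana mass term
joining states of different mass necessarily causes oscillations into
sterile states. If these are absent, as the fits above assume, the
exact range is
\begin{equation}
0\le\mbb\le m_{\rm sh}\equiv
\sum_{i,j:\ m_i=\bar m_j} m_i\,|V_{ei}|\,|\bar V_{ej}|\,.
\label{main}
\end{equation}
Only masses \emph{shared} by the two spectra contribute. CPT violation
in the mixing angles is therefore compatible with
$\beta\beta_{0\nu}$, while generic CPT violation in the masses is not.

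We also determine how far this conclusion can be evaded.
Equation~(\ref{general}) gives the exact range for sterile admixtures
of any size, and Eq.~(\ref{six}) gives it in the more restrictive
six-state model of BBBK, whose estimate is recovered as a special case.
Equation~(\ref{finite}) covers mass differences too small for an
experiment to resolve. As in Ref.~\cite{bbbk}, we assume ordinary
relativistic kinematics and standard weak vertices, and take
$\beta\beta_{0\nu}$ to proceed by light neutrino exchange. All
oscillation probabilities refer to vacuum.

\section{CPT Violation and the Neutrino Spectra}

\emph{When CPT is conserved}, the light neutrinos can be described by
$n$ Majorana particles of masses $m_k\ge0$, a Dirac neutrino counting
as two degenerate ones. The left-handed field of flavor
$\alpha=e,\mu,\tau$ is
\begin{equation}
\chi_\alpha(x)=\sum_{k,h}\int\!\frac{d^3p}{\sqrt{(2\pi)^3\,2E_k}}
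\left[U_{\alpha k}\,u_{kh}\,a_{kh}\,e^{-ipx}
+\bar U_{\alpha k}\,v_{kh}\,a^\dagger_{kh}\,e^{ipx}\right],
\label{field}
\end{equation}
with $\bar U=U$. Here $h$ is the helicity and $u,v$ are the usual
two-component spinors. Poincar\'e covariance fixes the spinors but
leaves the coefficients of the two terms independent. It is locality
that relates them~\cite{weinberg}.

\emph{When CPT is violated}, we therefore keep Eq.~(\ref{field}) and
let $U$ and $\bar U$ be independent $3\times n$ matrices. We require
only $UU^\dagger=\bar U\bar U^\dagger=1$, so that weak processes have
their standard strength. A particle may appear in $U$ and not in
$\bar U$, so unequal spectra are included. In $\mathbb C^n$, define
\begin{equation}
\ket{\nu_\alpha}=\sum_k U^*_{\alpha k}\ket k\,,\quad
\ket{\bar\nu_\alpha}=\sum_k\bar U_{\alpha k}\ket k\,,\quad
M=\sum_k m_k\ket k\bra k\,.
\end{equation}
These vectors give the mass content of a negative-helicity neutrino and
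a positive-helicity antineutrino. Each triple is orthonormal. Since
the helicity label has been removed, the two triples need not be
orthogonal to each other. The Majorana mass terms are the matrix
elements $\bra{\nu_\alpha}M\ket{\bar\nu_\beta}$.

A relativistic beam evolves with $G=e^{-iM^2\tau}$, where $\tau=L/2E$,
and keeps its helicity. If $\mathcal P$ projects on the span of the
$\ket{\nu_\alpha}$, a $\nu_\alpha$ becomes sterile with probability
\begin{equation}
P_s(\tau)=\|(1-\mathcal P)\,G\ket{\nu_\alpha}\|^2\,.
\end{equation}
The antineutrino probability $\bar P_s$ is defined in the same way.

In the model of BBBK, the six vectors
$\ket{\nu_\alpha},\ket{\bar\nu_\alpha}$ form an orthonormal basis and
$M$ is a Hermitian matrix. If an eigenvalue is negative, we may reverse
its sign together with that of the corresponding column of $\bar U$.
This changes neither the oscillation probabilities nor the Majorana
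mass terms, so the six-state model is a special case of
Eq.~(\ref{field}).

Consider first its one-flavor version,
\begin{equation}
M=\begin{pmatrix}\mu+\Delta&y^*\\ y&\mu-\Delta\end{pmatrix},
\label{one}
\end{equation}
with eigenvalues $\mu\pm\omega$, where
$\omega=\sqrt{|y|^2+\Delta^2}$. A neutrino beam develops a $\bar\nu$
component with probability (see also Ref.~\cite{sinha})
\begin{equation}
P_s=\frac{|y|^2}{\omega^2}\,\sin^2(2\mu\omega\tau)\,.
\label{oneP}
\end{equation}
This component has the wrong helicity to interact, so it is sterile.
It is absent only if $y=0$, when lepton number is conserved, or if
$\mu=0$, when the two physical masses are equal.

The same alternative holds for three flavors and any $n$. Suppose that
$P_s$ vanishes for all flavors on some interval of $\tau$. The analytic
function $(1-\mathcal P)G\mathcal P$ then vanishes identically, and its
derivative at $\tau=0$ gives $(1-\mathcal P)M^2\mathcal P=0$. Hence
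$\mathcal P$ commutes with $M^2$ and with its positive square root $M$.
The span of the $\ket{\nu_\alpha}$ thus has an orthonormal basis
$\ket{\nu_i}$ with definite masses $m_i$. If $\bar P_s$ also vanishes,
there is a similar basis $\ket{\bar\nu_j}$ with masses $\bar m_j$, and
\begin{equation}
\ket{\nu_\alpha}=\sum_{i=1}^3V^*_{\alpha i}\ket{\nu_i}\,,\qquad
\ket{\bar\nu_\alpha}=\sum_{j=1}^3\bar V_{\alpha j}\ket{\bar\nu_j}\,,
\label{V}
\end{equation}
with $V,\bar V$ unitary. This is the parametrization used in the fits.
We take the three $m_i$ to be distinct, and likewise the $\bar m_j$, as
the data require. With $\rho_{ij}=\ip{\nu_i}{\bar\nu_j}$, letting $M$
act to the left or to the right gives
\begin{equation}
Y_{ij}\equiv\bra{\nu_i}M\ket{\bar\nu_j}
=m_i\rho_{ij}=\bar m_j\rho_{ij}\,.
\label{select}
\end{equation}
\emph{Without sterile oscillations, $Y_{ij}$ vanishes unless
$m_i=\bar m_j$, and in that case $|Y_{ij}|\le m_i$.}

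There is no further restriction. Each state belongs to at most one pair
with $m_i=\bar m_j$. On each such pair take the matrix (\ref{one}) with
\begin{equation}
\mu=0\,,\qquad y^*=m_i\rho_{ij}\,,\qquad
\Delta=m_i\sqrt{1-|\rho_{ij}|^2}\,,
\label{realize}
\end{equation}
whose square is $m_i^2$ times the identity, and leave the unpaired
states unmixed. This six-state model has no sterile oscillations, and
it realizes any $V$ and $\bar V$ and any $|\rho_{ij}|\le1$ on the
shared masses.

The overlap $\rho_{ij}$ describes the nature of the neutrino. At
$\rho_{ij}=0$ the neutrino and antineutrino are distinct particles. At
$|\rho_{ij}|=1$ they are the two helicities of one particle. The latter
is the only possibility when $n=3$, so the two spectra must then
coincide. CPT can nevertheless be violated, for instance through
$|V_{ei}|\ne|\bar V_{ei}|$. This is consistent with Ref.~\cite{bbbk},
where a Majorana state is required in addition to be invariant under
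the operator exchanging $\nu_\alpha$ and $\bar\nu_\alpha$.

A real experiment has finite precision and reaches only $\tau\le T$, so
we need a stable form of Eq.~(\ref{select}). We use a commutator
argument of the kind familiar from eigenvector perturbation
theory~\cite{dk}. For any unit vectors $\psi,\bar\psi$, let
\[
S=\bra\psi G\ket\psi\,,\qquad
\bar S=\bra{\bar\psi}G\ket{\bar\psi}\,,\qquad
Y=\bra\psi M\ket{\bar\psi}\,,
\]
and let $Q=1-\ket\psi\bra\psi$ and
$\bar Q=1-\ket{\bar\psi}\bra{\bar\psi}$. The identity $GM=MG$, taken
between $\psi$ and $\bar\psi$, reads
\[
SY+\bra\psi GQM\ket{\bar\psi}
=Y\bar S+\bra\psi M\bar QG\ket{\bar\psi}\,.
\]
Now $\|QG^\dagger\psi\|^2=1-|S|^2$ and
$\|QM\bar\psi\|^2=\|M\bar\psi\|^2-|Y|^2$, and similarly for $\bar Q$.
The Cauchy--Schwarz inequality gives
\begin{align}
|Y|\,|S-\bar S|\le{}&\sqrt{(1-|S|^2)(\|M\bar\psi\|^2-|Y|^2)}\nonumber\\
&+\sqrt{(1-|\bar S|^2)(\|M\psi\|^2-|Y|^2)}\,.
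\label{comm}
\end{align}

Choose any unitary $V,\bar V$, define $\nu_i,\bar\nu_j$ by
Eq.~(\ref{V}), and set $\psi=\nu_i$, $\bar\psi=\bar\nu_j$. These need
no longer be exact mass eigenstates. Assume only that each survives
with probability at least $1-\eta>0$ for all $0\le\tau\le T$, and that
no mass exceeds $\Lambda$. The phases of $S$ and $\bar S$ are then
continuous in $\tau$. We define effective masses by writing the phases
accumulated at $\tau=T$ as $-m_i^2T$ and $-\bar m_j^2T$.

If $|m_i^2-\bar m_j^2|\,T\ge\pi$, the two phases differ by exactly
$\pi$ at some $\tau\le T$. There $|S-\bar S|\ge2\sqrt{1-\eta}$, and
Eq.~(\ref{comm}) gives $(1-\eta)|Y|^2\le\eta(\Lambda^2-|Y|^2)$. Thus,
\emph{for every pair $i,j$},
\begin{equation}
\text{either}\quad |m_i^2-\bar m_j^2|<\frac{\pi}{T}
\qquad\text{or}\quad |Y_{ij}|\le\Lambda\sqrt\eta\,.
\label{finite}
\end{equation}
The coefficient of $\Lambda\sqrt\eta$ cannot be reduced. In the model
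(\ref{one}) with $\mu,\Delta>0$ and $T=\pi/(4\mu\omega)$, the phases
differ by $\pi$ and $\eta=|y|^2/\omega^2$. Then $|Y|=\omega\sqrt\eta$
and $\Lambda=\omega+\mu$, which saturates the bound as
$\mu/\omega\to0$.

There is a precedent in the neutron system, where an observation of
free $n$--$\bar n$ oscillations would be a stringent test of
CPT~\cite{abov,babu}. In that case a mass difference quenches the
transition during a long flight, but leaves transitions inside nuclei
unaffected. Likewise nothing quenches the short-lived virtual neutrino
of $\beta\beta_{0\nu}$, and this is why BBBK found a one-flavor
amplitude independent of $\Delta$. The long flight is supplied by a
separate experiment, the search for sterile oscillations.

\section{Neutrinoless Double Beta Decay}

CPT violation spoils the Lorentz covariance of some time-ordered
products~\cite{greenberg}, so we first check the one that we need. At
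second order in the weak interaction, $\beta\beta_{0\nu}$ involves only
the contraction of $\chi_e$ with itself. The spin sums are
$\sum_h u_av^b=m\delta_a^b$ and
$\sum_h v_au^b=-m\delta_a^b$~\cite{dhm}. Both time orderings carry the
same coefficient $U_{ek}\bar U_{ek}$, and the relative sign of the spin
sums cancels the fermionic sign. Therefore
\begin{equation}
\bra0{\rm T}\,\chi_{e\,a}(x)\,\chi_e^{\,b}(x')\ket0
=\delta_a^b\sum_k m_kU_{ek}\bar U_{ek}\,D_F(x-x';m_k)\,,
\end{equation}
where $D_F$ is the ordinary scalar Feynman propagator. This is
covariant for any $U$ and $\bar U$. For masses far below the nuclear
momentum scale, the nuclear matrix elements are the usual ones and
\begin{equation}
\mbb=\Big|\sum_k m_kU_{ek}\bar U_{ek}\Big|
=|\bra{\nu_e}M\ket{\bar\nu_e}|\,,
\label{mbb}
\end{equation}
in agreement with the amplitude of Ref.~\cite{bbbk}.

For three CPT-conserving Majorana neutrinos, this is a sum of three
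terms with fixed lengths $m_i|V_{ei}|^2$ and free
phases~\cite{vissani}. When CPT is violated but there are no sterile
oscillations, Eqs.~(\ref{V}) and (\ref{select}) give
\begin{equation}
\mbb=\Big|\sum_{m_i=\bar m_j}m_iV_{ei}\bar V_{ej}\,\rho_{ij}\Big|\,.
\end{equation}
By Eq.~(\ref{realize}), the $\rho_{ij}$ in this sum range independently
over the unit disk. This proves Eq.~(\ref{main}), including the fact
that every value in the interval occurs. A nonzero $\mbb$ requires one
shared mass. A value larger than any single term requires two, and
hence an exactly common mass-squared difference.

For $n=3$ the $\rho_{ii}$ are pure phases, and a lower limit can
survive. Neglecting $\theta_{13}$ and $\bar\theta_{13}$ and taking
$m_1\simeq m_2\simeq m$,
\begin{equation}
m\,|\cos(\theta_{12}+\bar\theta_{12})|\le\mbb\le
m\cos(\theta_{12}-\bar\theta_{12})\,.
\end{equation}

We now allow sterile oscillations. Let $\Pi_m$ project on the states
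of mass $m$, and let $p(m)=\|\Pi_m\nu_e\|^2$ and
$\bar p(m)=\|\Pi_m\bar\nu_e\|^2$. Single out three neutrino masses and
three antineutrino masses, and write
\begin{equation}
p(m_i)=c^2|V_{ei}|^2\,,\qquad
\bar p(\bar m_j)=\bar c^{\,2}|\bar V_{ej}|^2\,,
\end{equation}
with $V,\bar V$ unitary. The remaining fractions $s^2=1-c^2$ of $\nu_e$
and $\bar s^2=1-\bar c^{\,2}$ of $\bar\nu_e$ lie at other masses. We
assume only that all masses are at most $\Lambda$, where
$\Lambda>m_i,\bar m_j$. Equation~(\ref{mbb}) implies
\begin{equation}
\mbb\le\sum_m m\sqrt{p(m)\,\bar p(m)}\,.
\label{overlap}
\end{equation}

Divide the masses into four classes: (i) the shared ones, (ii) the
unshared $m_i$, (iii) the unshared $\bar m_j$, and (iv) all others.
Class (i) contributes $c\bar c\,m_{\rm sh}$. The weights of $\bar\nu_e$
in (ii) and (iv) sum to $\bar s^2$, so we call them
$\bar s^2\cos^2\bar\gamma$ and $\bar s^2\sin^2\bar\gamma$. Those of
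$\nu_e$ in (iii) and (iv) are similarly $s^2\cos^2\gamma$ and
$s^2\sin^2\gamma$. The Cauchy--Schwarz inequality within each class
gives
\begin{equation}
\mbb\le c\bar c\,m_{\rm sh}+A\cos\bar\gamma+B\cos\gamma
+C\sin\gamma\sin\bar\gamma\,,
\label{classes}
\end{equation}
where
\begin{equation}
A^2=c^2\bar s^2\sum_{\rm (ii)}m_i^2|V_{ei}|^2\,,\quad
B^2=s^2\bar c^{\,2}\sum_{\rm (iii)}\bar m_j^2|\bar V_{ej}|^2\,,\quad
C=s\bar s\Lambda\,.
\end{equation}
Maximizing over $\gamma$ turns the last three terms into
$Ax+\sqrt{B^2+C^2-C^2x^2}$, with $x=\cos\bar\gamma$. This function is
concave. Its maximum on $[0,1]$ is at $x=1$ if $C^2\le AB$, and
otherwise at $x^2=A^2(B^2+C^2)/[C^2(A^2+C^2)]$. Hence
\begin{equation}
0\le\mbb\le c\bar c\,m_{\rm sh}+
\begin{cases}
A+B\,,&C^2\le AB\,,\\[1mm]
\sqrt{(A^2+C^2)(B^2+C^2)}\,/\,C\,,\quad&C^2>AB\,.
\end{cases}
\label{general}
\end{equation}

To reach the upper end, take the maximizing $\gamma,\bar\gamma$, one
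particle at each mass, and nonnegative $U_{ek}\bar U_{ek}$. Distribute
$\bar p$ over class (ii) in proportion to $m_i^2|V_{ei}|^2$, distribute
$p$ over class (iii) in proportion to $\bar m_j^2|\bar V_{ej}|^2$, and
put all of class (iv) at $\Lambda$. Every inequality above is then an
equality.

The other flavors impose no constraint. The vector just constructed has
the form $\ket{\nu_e}=c\sum_iV^*_{ei}\ket i+s\ket{\zeta_e}$, where
$\ket i$ has mass $m_i$. Define $\nu_\mu$ and $\nu_\tau$ by the same
formula, with $\zeta_\mu$ and $\zeta_\tau$ two new particles of mass
$\Lambda$, and do likewise for the antineutrinos. Finally, to obtain
smaller values, duplicate every particle and replace $\nu_\alpha$ by
$(\nu_\alpha,0)$ and $\bar\nu_\alpha$ by
$(\lambda\bar\nu_\alpha,\sqrt{1-\lambda^2}\,\bar\nu_\alpha)$, with
$0\le\lambda\le1$. This preserves all weights and oscillation
probabilities, and multiplies $\mbb$ by $\lambda$. \emph{With the
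number of light states left free, Eq.~(\ref{general}) is therefore the
exact range, for any $V$ and $\bar V$.}

The admixtures $s$ and $\bar s$ cannot be hidden from oscillation
experiments of sufficient baseline. Averaging over all $\tau$ removes
the interference between different masses, so for a $\nu_e$ beam
\[
\langle P_s\rangle=1-\sum_m p(m)\,f(m)\,,\qquad
f(m)=\|\mathcal P\,\Pi_m\nu_e\|^2/p(m)\,.
\]
The vectors $\Pi_m\nu_e$ are orthogonal and $\mathcal P$ has rank
three, so $0\le f\le1$ and $\sum f\le3$. Thus $\sum pf$ is at most the
sum of the three largest $p(m)$; this is Ky Fan's
argument~\cite{fan}. If the $m_i$ are chosen to carry these largest
weights, then $s^2\le\langle P_s\rangle$, and similarly
$\bar s^2\le\langle\bar P_s\rangle$.

Suppose that none of these masses is shared, and let
$m_\beta=\|M\nu_e\|$ and $\bar m_\beta=\|M\bar\nu_e\|$ be the kinematic
masses measured in electron capture and in tritium decay. In
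Eq.~(\ref{overlap}), class (ii) gives at most $m_\beta\bar s$, and
classes (iii) and (iv) together give at most $\bar m_\beta s$. We
obtain a relation among observables that is free of $\Lambda$,
\begin{equation}
\mbb\le m_\beta\sqrt{\langle\bar P_s\rangle}
+\bar m_\beta\sqrt{\langle P_s\rangle}\,.
\end{equation}

We turn to the six-state model, in which $\ip{\nu_e}{\bar\nu_e}=0$
forces additional cancellations, as it does for pseudo-Dirac
neutrinos~\cite{wolfenstein}. Here we keep the signs of the eigenvalues
of $M$. Let $\mathcal N$ be spanned by three neutrino-like eigenstates
with eigenvalues $m_i$, and $\bar{\mathcal N}$ by the other three, with
eigenvalues $\bar m_j$. Write
\begin{equation}
\ket{\nu_e}=c\ket\xi+s\ket\zeta\,,\qquad
\ket{\bar\nu_e}=\bar c\ket{\bar\xi}+\bar s\ket{\bar\zeta}\,,
\end{equation}
with unit vectors $\xi,\bar\zeta\in\mathcal N$ and
$\bar\xi,\zeta\in\bar{\mathcal N}$. The components of $\xi$ and
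$\bar\xi$ are $V^*_{ei}$ and $\bar V_{ej}$, while the directions
$\zeta,\bar\zeta$ of the admixtures are unknown. Define the mean and
spread of the neutrino-like spectrum by
\begin{equation}
\langle m\rangle=\sum_i|V_{ei}|^2m_i\,,\qquad
\sigma^2=\sum_i|V_{ei}|^2(m_i-\langle m\rangle)^2\,.
\end{equation}
Define $\langle\bar m\rangle$ and $\bar\sigma$ likewise, and let
$d=\langle m\rangle-\langle\bar m\rangle$. Then
$M\xi=\langle m\rangle\xi+\sigma\xi'$, with $\xi'\in\mathcal N$ a unit
vector orthogonal to $\xi$, and similarly for $\bar\xi$.

Orthogonality of $\nu_e$ and $\bar\nu_e$ says that
\[
t\equiv c\bar s\,\ip\xi{\bar\zeta}=-s\bar c\,\ip\zeta{\bar\xi}\,.
\]
With $r=c\bar s\,\ip{\xi'}{\bar\zeta}$ and
$\bar r=s\bar c\,\ip\zeta{\bar\xi'}$, we find
\begin{equation}
\bra{\nu_e}M\ket{\bar\nu_e}=d\,t+\sigma r+\bar\sigma\bar r\,,
\end{equation}
while the normalization of $\bar\zeta$ and $\zeta$ requires
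\[
|t|^2+|r|^2\le c^2\bar s^2\,,\qquad
|t|^2+|\bar r|^2\le s^2\bar c^{\,2}\,.
\]
Every $(t,r,\bar r)$ obeying these conditions occurs. Indeed,
$\mathcal N$ and $\bar{\mathcal N}$ each have a third direction that
takes up the rest of the norm, and the orthonormal pair
$\nu_e,\bar\nu_e$ can be completed to a flavor basis. The allowed set
is convex and contains zero, so \emph{the exact range in the six-state
model is}
\begin{equation}
0\le\mbb\le\max_{0\le t\le t_0}
\left[\,|d|\,t+\sigma\sqrt{c^2\bar s^2-t^2}
+\bar\sigma\sqrt{s^2\bar c^{\,2}-t^2}\,\right],
\label{six}
\end{equation}
where $t_0=\min(c\bar s,s\bar c)$. For equal admixtures,
$s=\bar s=\sin\theta$, this becomes
\begin{equation}
0\le\mbb\le\tfrac12\sin2\theta\,\sqrt{d^2+(\sigma+\bar\sigma)^2}\,.
\label{sixeq}
\end{equation}

In this case the full matrices $V,\bar V$ may also be prescribed. For
$sc\ne0$ we have $\ip\xi{\bar\zeta}=-\ip\zeta{\bar\xi}$, so there is a
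unitary map $Z:\mathcal N\to\bar{\mathcal N}$ with $Z\xi=\zeta$ and
$Z\bar\zeta=-\bar\xi$. Let $\xi_\alpha$ and $\bar\xi_\alpha$ have
components $V^*_{\alpha i}$ and $\bar V_{\alpha j}$. Then
$\nu_\alpha=c\,\xi_\alpha+sZ\xi_\alpha$ and
$\bar\nu_\alpha=c\,\bar\xi_\alpha-sZ^\dagger\bar\xi_\alpha$ form the
required orthonormal basis.

Both double beta decay results of BBBK follow. For
$\sigma=\bar\sigma=0$, the upper end of Eq.~(\ref{sixeq}) is their
one-flavor value $|y|$. If the only appreciable mass is
$\bar m_3=m_{LSND}$, with $|\bar V_{e3}|^2\simeq0.99$ and
$s^2=\bar s^2=0.01$, it is $0.1\,m_{LSND}$. Equation~(\ref{six}) shows
that reaching this value needs an admixture in \emph{both} $\nu_e$ and
$\bar\nu_e$. For $\bar s=0$, the maximum drops to
$s\bar\sigma\simeq0.01\,m_{LSND}$.

For numerical values we take, in both sectors, the rounded parameters
$\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$, a solar splitting
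of $7.5\times10^{-5}$ eV$^2$, and a largest splitting of
$2.5\times10^{-3}$ eV$^2$ (cf.\ Ref.~\cite{penedo}).
Table~\ref{tab} gives the upper end of Eq.~(\ref{general}). The value
$s^2=\bar s^2=0.01$ is an illustration, not a limit. For comparison,
JUNO data exclude an additional $\bar\nu_e$ component above
$0.01$--$0.03$ for splittings of $(0.2$--$1.7)\times10^{-3}$ eV$^2$,
when the three known states are kept near their standard
parameters~\cite{holanda}.

\begin{table}[t]
\caption{Largest allowed $\mbb$ in meV, for a negligible lightest mass
and $\Lambda=0.1$ eV. Unshared masses are taken to differ by amounts
too small to affect the digits shown.}
\label{tab}
\begin{center}
\begin{tabular}{llcc}
\hline
Ordering&Shared masses&$s=\bar s=0$&$s^2=\bar s^2=0.01$\\
\hline
Inverted&$m_1,m_2$&48.4&48.9\\
Inverted&$m_1$&33.2&38.4\\
Inverted&$m_2$&15.2&23.1\\
Inverted&none&0&9.7\\
Normal&$m_2,m_3$&3.7&4.7\\
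Normal&none&0&1.8\\
\hline
\end{tabular}
\end{center}
\end{table}

The six-state model with nonnegative eigenvalues is more predictive.
Since
$\sigma^2=\frac12\sum_{i,l}|V_{ei}V_{el}|^2(m_i-m_l)^2$, the spread at
fixed splittings is largest when the lightest mass vanishes. It is then
$8.0$ meV for the normal ordering and $7.3$ meV for the inverted one.
Using $t_0\le\frac12$ and $c\bar s+s\bar c\le1$ in Eq.~(\ref{six}),
\begin{equation}
\mbb\le\tfrac12\,|\langle m\rangle-\langle\bar m\rangle|+8\ {\rm meV}\,,
\end{equation}
whatever the mass scale and the admixtures. For $s^2=\bar s^2=0.01$,
Eq.~(\ref{sixeq}) gives at most $1.6$ meV at $d=0$, and about $10$ meV
even at $|d|=0.1$ eV.

The first numerical column of Table~\ref{tab} jumps when two masses
become unequal, because $s=0$ excludes sterile oscillations at every
baseline. If the mass difference is tiny, a large admixture could go
unnoticed, and Eq.~(\ref{finite}) should be used instead. Since
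$\mbb=|\sum_{ij}V_{ei}Y_{ij}\bar V_{ej}|$, a signal with
\begin{equation}
\mbb>\Lambda\sqrt\eta\,\sum_i|V_{ei}|\sum_j|\bar V_{ej}|
\simeq2.3\,\Lambda\sqrt\eta
\end{equation}
would imply $|m_i^2-\bar m_j^2|<\pi/T$ for at least one pair. We do not
claim that the factor $2.3$ is optimal. The scale $\pi/T$ is
$2\times10^{-5}$ eV$^2$ for $3$ MeV over $180$ km, and
$8\times10^{-12}$ eV$^2$ for $1$ MeV over the Sun--Earth distance. Both
neutrinos and antineutrinos must be tested out to the chosen $T$.
Extracting $\eta$, $s$ and $\bar s$ from data requires a global fit
with matter effects, which we have not performed.

\section{Conclusions}

Oscillation experiments and double beta decay constrain the same mass
operator, and this ties them together even when CPT is violated. We
have used this fact to find the exact range of $\mbb$ for three
flavors, both for an unrestricted number of light states and in the
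six-state model where the question was first raised.

Majorana mass terms can coexist with CPT violation, as BBBK showed, but
the two kinds of CPT violation sought in oscillation experiments behave
very differently. The mixing angles of neutrinos and antineutrinos may
differ freely, even when the two are helicity states of the same
particles. States of different mass contribute to $\beta\beta_{0\nu}$
only through admixtures that also produce sterile oscillations. If the
decay is observed and traced to light neutrino exchange, then either a
neutrino and an antineutrino have the same absolute mass, or sterile
admixtures exist at the level required by Eq.~(\ref{general}). Other
decay mechanisms, and CPT violation by Lorentz-violating backgrounds,
lie outside this argument.

\end{document}
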